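\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\begin{document}
\title{Exact bounds on the screening length of insulating granular films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A screening length of about 10 nm, which grows on cooling, has been extracted from conductance relaxations in insulating granular Al films \cite{PRL,DG}. We prove bounds on its temperature dependence in the standard model of a granular metal: grains of size $a$, capacitances $C$ and random offset charges. After a gate step of $\sigma$ electrons per grain, the depth-integrated field defines a length $L$. In a thick film, $L\ge0.32\,a\,(\sigma+12Ck_BT/e^2)^{-1/2}$ when this bound is large compared with $a$. At fixed thickness and for small steps, $L$ grows at least as $1/T$. In linear response, both bounds hold at all times up to a logarithm, whatever the hopping kinetics. At high $T$ the field decays exponentially with depth, over a length asymptotic to $ae^2/(8\pi^2Ck_BT)$.
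\end{abstract}

\section{Introduction}

The conductance of several disordered insulators keeps decreasing for weeks after they are cooled to liquid He temperature. In granular Al, Delahaye, Honor\'e and Grenet found that part of this relaxation ignores the gate voltage \cite{PRL}. They concluded that the gate disturbs only a layer of thickness $L_{sc}\simeq10$ nm. Delahaye and Grenet then followed $L_{sc}$ between 4.2 K and 10 K and obtained values compatible with $1/T$, within a large uncertainty \cite{DG}. Lengths of a few nm were later measured in NbSi \cite{NbSi}, whereas the disturbance extends beyond 70 nm in indium oxide \cite{Ovadyahu}.

The $1/T$ law comes from the mean-field theory of the Coulomb glass \cite{MP}, or from the Thomas--Fermi formula applied to a thermally smeared Coulomb gap. Neither argument is a proof, and it has long been known that the usual screening radius can be misleading for localized electrons \cite{BSE,Lee}. Simulations at $T=0$ show avalanches that grow with the sample size \cite{PG}, but they do not give a temperature dependence.

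Our aim is to treat the interacting model of a granular film with no mean-field step. We obtain explicit lower bounds at every temperature and gate step (Theorems 1 and 2), extend them to finite times (Theorem 3), and derive a $1/T$ law with its exact coefficient at high temperature (Theorem 4).

\section{Model}

We use the dense array model of a granular metal \cite{ZS}. The grains occupy a cubic lattice of spacing $a$, with $h$ layers of $N\times N$ sites. Layer $z=1$ touches the gate insulator. A bond joins each pair of neighbouring grains. At the lateral edges, each missing neighbour is replaced by a bond to a grounded contact, which is also the electron reservoir. Bond $b$ has capacitance $c_bC$, with arbitrary fixed $0<c_b\le1$. The reduced capacitance matrix $M$ is positive definite and is defined by
\[
m\cdot Mm=\sum_b c_b(\nabla_bm)^2,\qquad m=0\ \text{on the contact},
\]
where $\nabla_bm$ is the difference of $m$ across $b$.

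Grain $i$ carries the charge $e(n_i-q_i)$, where $n_i$ is an integer. The offsets $q_i$ are quenched, independent and uniform in $[0,1]$. The potentials, in units of $e/C$, are $u=M^{-1}(n-q)$. The Gibbs weight is
\begin{equation}\label{gibbs}
\exp\Big[-\frac{(n-q)\cdot M^{-1}(n-q)}{2\theta}\Big],\qquad \theta=\frac{Ck_BT}{e^2}.
\end{equation}
The symbols $\langle\cdot\rangle$, $\Var$ and $\Cov$ refer to this weight. An overline and $\Prob$ refer to the offsets.

Adding an integer vector to $q$ only relabels $n$. We call a function of $q$ periodic if it is unchanged by such additions. The average of a periodic function is invariant under any fixed translation of $q$, and its derivatives average to zero. This is a form of the statistical tilt symmetry \cite{Schulz}.

The gate insulator is taken to be thick, so that the gate capacitance per grain $C_g$ is left out of $M$. A step $\Delta V_g$ then adds $\sigma=C_g|\Delta V_g|/e$ to each offset of the first layer. The electric flux through $b=(i,j)$ is $f_b=c_b(u_i-u_j)$, in units of $e$. Let $\Delta\langle f_b\rangle$ be its change under the step.

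Since $\langle f_b\rangle$ is periodic, $\overline{\Delta\langle f_b\rangle}=0$: on average, the film screens perfectly at every $T$. A field of either sign disturbs the electrons, however. We therefore define
\begin{equation}\label{L}
P(z)=\frac1{N^2}\sum_{b\in\text{layer }z}\overline{|\Delta\langle f_b\rangle|},
\qquad L=\frac a\sigma\sum_{z=1}^hP(z),
\end{equation}
where layer $z$ contains its in-plane bonds and the bonds to layer $z+1$. A metallic profile $P(z)=\sigma\exp(-za/\lambda)$ with $\lambda\gg a$ gives $L\simeq\lambda$ in a thick film.

\section{The unscreened flux}

Let $B$ be any set of grains and $\partial B$ the set of bonds leaving it. Put
\[
Q=\sum_{i\in B}n_i,\qquad \mu=\langle Q\rangle,\qquad q_B=\sum_{i\in B}q_i,\qquad \tau=\theta\sum_{b\in\partial B}c_b .
\]
By Gauss's law, the mean outgoing flux is $\Phi=\mu-q_B$. It is periodic.

In one dimension, charge quantization is known to prevent the screening of fractional charges \cite{AF}. The following inequality measures how much of this obstruction survives for an arbitrary closed surface.

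\begin{theorem}
Shift the offsets by a fixed vector $\delta$, with $s=\sum_{i\in B}\delta_i>0$. For every $T>0$ and $0<x<1/2$,
\begin{equation}\label{flux}
\overline{|\Delta\Phi|}\ \ge\ 2s\Big[1-s-2x-2\tau\ln\frac{1-x}{x}\Big].
\end{equation}
In particular, $x=1/20$ gives
\begin{equation}\label{flux2}
\overline{|\Delta\Phi|}\ \ge\ 2s\,(0.9-s-6\tau).
\end{equation}
\end{theorem}

\noindent\emph{Proof.} We first show that $\mu$ is usually close to an integer, by an averaging similar to Wegner's \cite{Wegner}. Consider the translation
\begin{equation}\label{tilt}
q\to q+\lambda\theta M1_B ,
\end{equation}
where $1_B$ is the indicator of $B$. It multiplies (\ref{gibbs}) by $\ee^{\lambda Q}$, up to a factor independent of $n$. Hence $d\mu/d\lambda=\Var Q$, while $dq_B/d\lambda=\tau$.

Let $g$ be continuous with period 1, and let $F$ be a primitive of $g$. Then $F(\mu)-q_B\int_0^1g$ is periodic, so its derivative along (\ref{tilt}) averages to zero:
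\begin{equation}\label{sumrule}
\overline{g(\mu)\Var Q}=\tau\int_0^1g(y)\,dy .
\end{equation}
This is an equality between two finite measures on the circle, so it holds for all bounded measurable $g$.

Write $\mu=k+y$, with $k$ an integer and $0\le y<1$. Since $(Q-k)(Q-k-1)\ge0$, we have Yamada's inequality $\Var Q\ge y(1-y)$ \cite{Yamada}. Take $g=1/[y(1-y)]$ on $[x,1-x]$ and $g=0$ on the rest of the period. Equation (\ref{sumrule}) gives
\begin{equation}\label{near}
\Prob\big[\operatorname{dist}(\mu,\mathbb Z)\ge x\big]\ \le\ p:=2\tau\ln\frac{1-x}x .
\end{equation}

We now turn to the flux. We may assume $s+2x<1$, since (\ref{flux}) is otherwise trivial. Let $F$ now be a primitive of the indicator of $[-x,s+x]+\mathbb Z$, and let $\mu'$ be the value of $\mu$ after the shift. Periodicity of $F(\mu)-(s+2x)q_B$ gives
\[
\overline{F(\mu')-F(\mu)}=s(s+2x).
\]
The increment $F(\mu+s)-F(\mu)$ is never negative, and it equals $s$ when $\mu$ is within $x$ of an integer. By (\ref{near}), its average is at least $s(1-p)$. Subtracting,
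\[
\overline{F(\mu+s)-F(\mu')}\ \ge\ s(1-p-s-2x).
\]
The slope of $F$ lies between 0 and 1, and $\mu+s-\mu'=-\Delta\Phi$. The left side is thus at most $\overline{\max(-\Delta\Phi,0)}$. This equals $\overline{|\Delta\Phi|}/2$, because $\overline{\Delta\Phi}=0$. \hfill$\square$

\medskip
Letting $\tau\to0$ and then $x\to0$ gives $2s(1-s)$. This is the exact value for a single grain at $T=0$ and $s<1$, so the prefactor cannot be improved.

As an example, put a test charge $s\le0.04$ on one grain. By (\ref{flux2}), $\overline{|\Delta\Phi|}$ is at least the bare flux $s$ for every surrounding surface with $\tau\le0.06$. This covers cubes of side up to $0.1\,a/\sqrt\theta$. It also covers square prisms crossing the whole film, of side up to $0.015\,a/(\theta h)$.

\section{The screening length}

\begin{theorem}
For every $T>0$, every $\sigma>0$ and every positive even integer $R\le\min(N,2h)$,
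\begin{equation}\label{thick}
L\ \ge\ a\,(1-R/N)^2\,R\,\big[0.9-\sigma R^2-12\theta R(R+1)\big].
\end{equation}
For every positive integer $R\le N$,
\begin{equation}\label{thin}
L\ \ge\ a\,(1-R/N)^2\,R\,\big[0.9-\sigma R^2-24\theta Rh\big].
\end{equation}
\end{theorem}

\noindent\emph{Proof.} We may assume that the brackets are positive. Take all boxes $B$ formed by an $R\times R$ square in the layers $1,\dots,z$, with $1\le z\le R/2$. There are $(N-R+1)^2R/2$ of them, and each has $s=\sigma R^2$. A box has at most $R^2+4Rz$ boundary bonds, and the mean of this number over $z$ is $2R(R+1)$.

A bond between layers lies on the boundary of at most $R^2$ boxes. An in-plane bond lies on the boundary of at most $2R$ squares, hence also of at most $R^2$ boxes. We use $|\Delta\Phi|\le\sum_{b\in\partial B}|\Delta\langle f_b\rangle|$ and sum (\ref{flux2}) over the boxes:
\[
R^2N^2\sum_zP(z)\ \ge\ (N-R+1)^2\,\frac R2\;2\sigma R^2\big[0.9-\sigma R^2-12\theta R(R+1)\big].
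\]
This implies (\ref{thick}).

For (\ref{thin}), take the $(N-R+1)^2$ boxes of depth $h$. Their boundaries contain only in-plane bonds, so $\tau\le4\theta Rh$. Each bond is counted at most $2R$ times, and the same summation applies. \hfill$\square$

\medskip
Consider a wide film, $N\gg R$. Choosing $R\simeq[0.3/(\sigma+12\theta)]^{1/2}$ in (\ref{thick}) gives, for small $\sigma+12\theta$ and $h\ge R/2$,
\begin{equation}\label{main}
L\ \ge\ \frac{0.32\,a}{\sqrt{\sigma+12\,Ck_BT/e^2}} .
\end{equation}
Choosing $R\simeq0.9/(48\theta h)$ in (\ref{thin}) gives, for small $\theta h$ and $\sigma\ll(\theta h)^2$,
\begin{equation}\label{mainthin}
L\ \ge\ 0.008\,\frac ah\,\frac{e^2}{Ck_BT}.
\end{equation}

A glassy film has no time to reach its new equilibrium during a gate sweep, so we now consider finite times. The film is in equilibrium for $t<0$, and an infinitesimal shift $\delta$ is applied at $t=0$. The kinetics may be any Markov process obeying detailed balance and linear response. Long hops and many-electron hops are allowed.

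\begin{theorem}
With $s$ as in Theorem 1, put
\[
\Gamma=\frac{\delta\cdot M^{-1}\delta}{s^2},\qquad x=\min\Big(\frac1{10},\frac{\theta}{20^4\,\Gamma}\Big),\qquad \Lambda=4\ln\frac1x+3 .
\]
With probability at least $0.95-\Lambda\tau$, the linear response satisfies $|\Delta\Phi(t)+s|\le s/20$ for all $t\ge0$. The flux change then stays within $5\%$ of its bare value.
\end{theorem}

\noindent\emph{Proof.} Let $W=\delta\cdot u$. The fluctuation--dissipation theorem \cite{Kubo} reads
\[
\Delta\Phi(t)+s=\Delta\langle Q(t)\rangle=\theta^{-1}\big[\Cov(Q,W)-\Cov(Q(t),W(0))\big].
\]
By stationarity and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|\Delta\Phi(t)+s|\le2\theta^{-1}\sqrt{\Var Q\,\Var W}\qquad\text{for all }t .
\end{equation}

The function $\langle W\rangle$ is periodic, and its derivative along $\delta$ is $\theta^{-1}\Var W-\Gamma s^2$. Thus $\overline{\Var W}=\theta\Gamma s^2$. By Markov's inequality, $\Var W\le20\,\theta\Gamma s^2$ with probability at least $0.95$.

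Let $\mu(\lambda)$ be the mean charge along (\ref{tilt}). It is increasing, and $d=\mu(1)-\mu(-1)$ has average $2\tau$. By (\ref{near}) and Markov's inequality, outside an event of probability at most $\Lambda\tau$, both $\mu(\pm1)$ are within $x$ of an integer and $d<1-2x$. The two integers then coincide, so $d\le2x$. Moreover,
\[
\ln\big\langle\ee^{\pm(Q-\mu)}\big\rangle=\int_0^{\pm1}[\mu(\lambda)-\mu(0)]\,d\lambda\le d .
\]
It follows that $1+\frac12\Var Q\le\langle\cosh(Q-\mu)\rangle\le\ee^{2x}$, and so $\Var Q\le5x$.

When both variance bounds hold, the right side of (\ref{CS}) is at most $20s\sqrt{x\Gamma/\theta}\le s/20$. \hfill$\square$

\medskip
In particular, $\overline{|\Delta\Phi(t)|}\ge s(0.9-\Lambda\tau)$. For $c_b=1$, the lowest eigenvalue of $M$ is $8\sin^2[\pi/(2N+2)]\ge2/N^2$, so a gate step has $\Gamma\le N^4$. For $\theta\le1$ we may therefore use $\Lambda=4\ln[(20N)^4/\theta]+3$. Summing over the same boxes as before gives, at every time and for the same ranges of $R$,
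\[
\frac{L(t)}{a(1-R/N)^2}\ge\frac R2\big[0.9-2\Lambda\theta R(R+1)\big],\qquad
\frac{L(t)}{a(1-R/N)^2}\ge\frac R2\big[0.9-4\Lambda\theta Rh\big].
\]
The counterparts of (\ref{main}) and (\ref{mainthin}) are $L(t)\ge0.11\,a/\sqrt{\Lambda\theta}$ and $L(t)\ge0.025\,a/(\Lambda\theta h)$.

\section{The high temperature limit}

We return to equilibrium and set $c_b=1$. The whole profile can then be bounded from both sides.

\begin{theorem}
Let $v=\exp(-2\pi^2\theta)$ and $v_0=1/4000$. There is an absolute constant $\theta_0$ such that, for $\theta\ge\theta_0$ and all $N$, $h$, $\sigma$ and $1\le z\le h$,
\begin{equation}\label{two}
4\pi\theta\,|\sin\pi\sigma|\;v\,(v^4/2)^z\ \le\ P(z)\ \le\ 40\pi\theta\,(v/v_0)^{4z}.
\end{equation}
\end{theorem}

For non-integer $\sigma$, the decay rate per layer is thus $8\pi^2\theta+O(1)$. The decay length of the profile is
\begin{equation}\label{xi}
\xi=\frac{a\,e^2}{8\pi^2Ck_BT}\,\big[1+O(1/\theta)\big].
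\end{equation}

\noindent\emph{Proof.} Poisson summation, as in the duality of Chui and Weeks \cite{CW}, shows that the partition function is proportional to
\[
\Xi=\sum_m\ee^{2\pi\ii\,m\cdot q}\prod_bv^{(\nabla_bm)^2}.
\]
The sum runs over integer fields vanishing on the contact, and $\langle u_i\rangle=\theta\,\partial_i\ln\Xi$, with $\partial_i=\partial/\partial q_i$.

Following the hyperplane decoupling idea of Spencer \cite{Spencer}, we give the in-plane bonds of layer $j\ge1$ their own weight $v_j$. We allow $v$ and all $v_j$ to be complex, with modulus at most $v_0$. We write $\Xi_{k,l}$ for the film made of the layers $k,\dots,l$ alone.

\medskip
\emph{Step 1: a uniform bound.} We claim that, on this polydisc and for real $q$,
\begin{equation}\label{uniform}
\Xi_{k,l}\ne0,\qquad|\partial_i\ln\Xi_{k,l}|\le2\pi .
\end{equation}
Represent the contact by a ring of sites around each layer. Call two bonds adjacent if they belong to the same elementary square, so that a bond has at most 12 neighbours. The support of $\nabla m$ splits into connected sets $\gamma$, called polymers. The restriction of $\nabla m$ to one polymer has zero circulation around each square. It is therefore the gradient of an integer field vanishing on the contact.

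The weight of $m$ factorizes over these fields. Hence $\Xi_{k,l}$ is the partition function of a gas of polymers which may neither overlap nor be adjacent. The activity $w(\gamma)$ is the sum of the weights of the fields with gradient support $\gamma$, and
\[
|w(\gamma)|\le\Big(2\sum_{r\ge1}v_0^{r^2}\Big)^{|\gamma|}\le(3v_0)^{|\gamma|}.
\]
At most $(12\ee)^n$ connected sets of $n$ bonds contain a given bond. The sum over the polymers $\gamma'$ incompatible with $\gamma$ thus obeys
\[
\sum_{\gamma'}|w(\gamma')|\ee^{|\gamma'|}\le13|\gamma|\sum_{n\ge1}(36\ee^2v_0)^n\le|\gamma| .
\]
Under this condition, the Koteck\'y--Preiss theorem \cite{KP} states that the partition function does not vanish. It also states that removing the polymers incompatible with $\gamma$ changes its logarithm by at most $|\gamma|$. Consequently,
\[
|\partial_i\ln\Xi_{k,l}|\le\sum_\gamma|\partial_iw(\gamma)|\,\ee^{|\gamma|}.
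\]

Since $|m_i|\le\prod_{b\in\gamma}2^{|\nabla_bm|}$, we have $|\partial_iw(\gamma)|\le2\pi(5v_0)^{|\gamma|}$. Only fields with $m_i\ne0$ contribute. For such a field, follow an in-plane row from $i$ in a fixed direction, up to the first bond of $\gamma$. Each site visited has $m\ne0$, so the perpendicular in-plane row through it contains a bond of $\gamma$. Therefore $\gamma$ contains one of the first $|\gamma|$ bonds of the row followed. The last sum is then at most $2\pi\sum_nn(60\ee^2v_0)^n\le2\pi$, which proves (\ref{uniform}).

We take the analytic branch of $\ln\Xi_{k,l}$ that vanishes when all weights vanish. It is periodic in $q$.

\medskip
\emph{Step 2: cutting a layer.} The gradients along an in-plane row sum to zero, so the exponent of $v_j$ is even. It is 0 only if $m=0$ in layer $j$. Otherwise it is at least 4, with equality only if $m=\pm1$ on one site of the layer and $m=0$ on the others. Once layer $j$ is fixed, the sums on its two sides are independent. Thus
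\begin{equation}\label{cut}
\ln\Xi_{k,l}=\ln\Xi^-+\ln\Xi^++v_j^4\sum_{i\in\text{layer }j}\ \sum_\pm\ee^{\pm2\pi\ii q_i}\rho^-_{i\pm}\,\rho^+_{i\pm}+O(v_j^6).
\end{equation}
Here $\Xi^-$ is the sum over the layers $k,\dots,j-1$, including their bonds to layer $j$, with $m=0$ in layer $j$. The product $\Xi^-\rho^-_{i\pm}$ is the same sum with $m_i=\pm1$ instead. Both depend only on the offsets of the layers $k,\dots,j-1$, and both equal 1 if $j=k$. The quantities $\Xi^+$ and $\rho^+_{i\pm}$ are defined likewise on the other side.

Let $i$ be in layer $z$, and let $1\le j\le z$. At $v_j=0$, $\partial_i\ln\Xi$ does not depend on the offsets of the first layer. By (\ref{cut}), its change under the gate step is divisible by $v_j^4$ for each such $j$. By (\ref{uniform}), this change is bounded by $4\pi$. The Schwarz lemma in each variable gives, at the physical point $v_j=v$,
\[
|\Delta\langle u_i\rangle|\le4\pi\theta\,(v/v_0)^{4z}.
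\]
A layer has at most $5N^2$ bonds, and the upper bound in (\ref{two}) follows.

\medskip
\emph{Step 3: one Fourier coefficient.} Fix a straight column of grains $i_1,\dots,i_z$, with $i_j$ in layer $j$. For $1\le k\le l\le z$, define
\[
A_{k,l}=(v_k\cdots v_l)^{-4}\;\overline{\ee^{-2\pi\ii(q_{i_k}+\dots+q_{i_l})}\ln\Xi_{k,l}} .
\]
Define $A_k^*$ as $A_{k,z}$, but with $\Xi_{k,h}$ in place of $\Xi_{k,z}$. Layers beyond $z$ keep the weight $v$.

The first two terms of (\ref{cut}) do not depend on $q_{i_j}$. These functions are therefore analytic, and they are even in each $v_j$. An integration by parts and (\ref{uniform}) bound the Fourier coefficients by 1. The maximum principle then gives
\[
|A_{k,l}|\le v_0^{-4(l-k+1)},\qquad|A^*_k|\le v_0^{-4(z-k+1)}.
\]
Because the offsets are independent, (\ref{cut}) also gives the factorizations
\begin{equation}\label{factor}
A_{k,l}=A_{k,j}A_{j,l},\qquad A_k^*=A_{k,j}A_j^*\qquad\text{at }v_j=0 .
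\end{equation}

Three values are needed.
\begin{itemize}
\item At $v_j=0$, $A_{j,j}=1$.
\item At $v_j=v_{j+1}=0$, $A_{j,j+1}=1-v^2$. To see this, cut layer $j+1$ and put $X=v_j^4\ee^{2\pi\ii q_{i_j}}$. The relevant ratio is $\rho^-=(v+X+\cdots)/(1+vX+\cdots)$, where the dots denote other Fourier modes or higher orders in $v_j$. The coefficient of $X$ is $1-v^2$.
\item Let $\kappa$ be $A_z^*$ at $v_z=0$. If $z=h$, then $\kappa=1$. Otherwise $\kappa=\overline{\rho^+}=v+O(v^4)$, and the Schwarz lemma bounds the remainder by $2v_0^{-8}|v|^4$. Hence $|\kappa|\ge v/2$ for small $v>0$, uniformly in $N$ and $h$.
\end{itemize}

\emph{Step 4: absence of cancellation.} Let $E_j$ be the operation of setting $v_j=0$, and let $D_j=1-E_j$. For an even analytic function, the Schwarz lemma bounds the result of $D_j$ at $v_j=v$ by $2(v/v_0)^2$ times the maximum modulus. We apply the identity
\[
1=\sum_{j=1}^{l-1}E_jD_{j+1}\cdots D_{l-1}+D_1\cdots D_{l-1}
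\]
to $\alpha_l=E_lA_{1,l}$, use (\ref{factor}), and set the remaining weights equal to $v$. With $\alpha_0=\alpha_1=1$ and $\eta=2v^2v_0^{-6}$, we obtain for $l\ge2$
\[
\alpha_l=(1-v^2)\alpha_{l-1}+\sum_{j=0}^{l-2}\alpha_jg_{j,l},\qquad|g_{j,l}|\le v_0^{-8}\eta^{\,l-j-1}.
\]
Suppose that $|\alpha_j|\ge|\alpha_{j-1}|/2$ for $1\le j<l$. Then
\[
|\alpha_l|\ge|\alpha_{l-1}|\Big[1-v^2-v_0^{-8}\sum_{r\ge1}(2\eta)^r\Big]\ge\frac{|\alpha_{l-1}|}2
\]
for $v$ below an absolute constant. By induction this holds for all $l\le z$.

The same identity, written for the layers $1,\dots,z$ and applied to $A_1^*$, gives
\[
A_1^*=\alpha_z\kappa+\sum_{j=0}^{z-1}\alpha_jg_j^*,\qquad|g^*_j|\le v_0^{-4}\eta^{\,z-j}.
\]
Since $\eta=O(v^2)$, we get $|A_1^*|\ge|\alpha_z|v/4\ge2^{-z-1}v$ for small $v$.

Finally, let $b$ be an in-plane bond with one end at $i_z$. Its other end is outside the column. The Fourier coefficient of $\Delta\langle f_b\rangle$ on the mode $\exp[2\pi\ii(q_{i_1}+\dots+q_{i_z})]$ therefore has modulus
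\[
2\pi\theta\,\big|\ee^{2\pi\ii\sigma}-1\big|\,v^{4z}|A_1^*| .
\]
This is a lower bound on $\overline{|\Delta\langle f_b\rangle|}$. The layer has at least $2N^2$ in-plane bonds, which gives the lower bound in (\ref{two}). \hfill$\square$

\section{Discussion}

The low temperature bounds have a simple origin. To screen a small charge, a region must change its mean electron number by a fraction of one. This requires thermal fluctuations of that number, and (\ref{sumrule}) fixes their average variance at $k_BT/e^2$ times the capacitance of the boundary. That capacitance grows as $R^2$ in the bulk and as $Rh$ across a film, which produces the powers $T^{-1/2}$ and $T^{-1}$. No assumption about the Coulomb gap or a glass transition is needed. The tunnel resistances do not enter, in line with the similar $L_{sc}$ values reported from 1 M$\Omega$ to 10 G$\Omega$ \cite{DG}.

How large are the bounds in granular Al? The estimate $C\simeq10^{-19}$ F of Ref.~\cite{PRL} gives $\theta\simeq2.3\times10^{-4}$ at 4.2 K. For a vanishing step, (\ref{thick}) with $R=10$ gives a bound of about $6a$, or 12--24 nm for grains of 2--4 nm. A step of 1 V across 100 nm of SiO$_2$ corresponds to $\sigma\simeq0.02$ for $a=3$ nm, and $R=4$ then gives about 6 nm. These values are of the order of the measured 10--13 nm. At the 10 V used to measure the baseline, however, the bound falls below one grain. Neglecting $C_g$ also requires $R\lesssim(hC/C_g)^{1/2}$, about 15 in those devices, so a test of (\ref{mainthin}) would need a thicker gate insulator.

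The two terms of (\ref{main}) are equal at a gate step proportional to $T$. This may bear on a difficulty noted in Ref.~\cite{NbSi}. The width of the memory dip is estimated there as $\Delta V_g\propto L_{sc}^{-2}$, so the $1/T$ law predicts a $T^2$ width, whereas a linear one is observed. A length that followed (\ref{main}) would give the linear law. This is only a suggestion: we have no upper bound at low $T$, and a $1/T$ growth in thick films is not excluded.

Three further limits should be stated. First, $L$ is an electrostatic length, and its identification with the length deduced from conductance slopes is an assumption. It includes any lateral focusing of the field, so it can exceed the thickness. In terms of depth, our result is that a profile obeying $P(z)\le A\sigma\exp(-za/\lambda)$ must have $A\lambda\ge L$. Second, the film is in equilibrium before the step, whereas real films are still ageing. Third, Theorem 4 assumes strictly nearest-neighbour capacitances and applies far above the experimental temperatures, where $\xi<a$. Equation (\ref{xi}) should not be fitted to the 4--10 K data.

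\section{Conclusion}

We have proved that the depth-integrated response of a model granular film to a small gate step diverges on cooling, at least as $T^{-1/2}$ in a thick film and as $1/T$ at fixed thickness. The bounds have explicit constants and cover finite gate steps. In linear response they hold at all times, up to a logarithm. At high temperature the profile is exponential, and its decay length follows a $1/T$ law with coefficient $ae^2/(8\pi^2Ck_B)$.

\end{document}
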